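# A short proof of the three-equilibria theorem for dynamic alternative routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martirosyan and Robert proved that the Gibbens–Hunt–Kelly model of dynamic alternative routing has three equilibria for large capacity in an explicit range of loads, and a unique one in overload. We deduce their theorem from the positivity of one variance and the intermediate value theorem. The same proof gives uniqueness in overload for every capacity. A separate short argument gives the exact number of equilibria for large capacity, which they left open. We also give short proofs of their two stability theorems, under weaker hypotheses.

## 1. Introduction

### The theorem

Fix $a>1$ and $\nu>0$, and let $C\ge1$ be an integer. Put

$$
Z(\rho)=\sum_{k=0}^C\frac{\rho^k}{k!},\qquad B(\rho)=\frac{\rho^C}{C!\,Z(\rho)},\qquad h(z)=1+az(1-z).
$$

Thus $B$ is Erlang's blocking probability. The equilibria of the mean-field routing model with capacity $C$ and arrival rate $\nu C$ correspond to the solutions of

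$$
z=B\bigl(\nu C\,h(z)\bigr),\qquad 0<z<1. \tag{1}
$$

The model of Gibbens, Hunt and Kelly [3] is the case $a=2$.

The answer is expressed through the cubic

$$
g(z)=(1-z)h(z)=az^3-2az^2+(a-1)z+1 .
$$

We have $g(0)=1$, $g(1)=0$ and $g'(0)>0>g'(1)$. So the quadratic $g'$ has a single zero $z_*$ in $(0,1)$, and $g$ is strictly increasing on $[0,z_*]$ and strictly decreasing on $[z_*,1]$. Define $\nu_a=1/g(z_*)<1$. Explicitly,

$$
z_*=\frac{2-\sqrt{1+3/a}}{3},\qquad
\nu_a=3\Big/\Bigl(1+\frac29a+\frac29\,\frac{(a+3)^{3/2}}{\sqrt a}\Bigr).
$$

For $\nu\ge\nu_a$, the equation $g(z)=1/\nu$ has a root $z_+\in[z_*,1)$. For $\nu_a\le\nu<1$ it also has a root $z_-\in(0,z_*]$, and the two coincide only when $\nu=\nu_a$. It has no other roots in $(0,1)$.

**Theorem 1.**

1. If $\nu<1$, then for all large $C$ equation (1) has a solution $x_1$ with $\nu h(x_1)<1$, and $x_1\to0$ as $C\to\infty$.
2. If $\nu_a\le\nu<1$, then for all large $C$ it has two further solutions $x_2<x_3$. They satisfy $\nu h(x_i)>1$, and $x_2\to z_-$, $x_3\to z_+$.
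3. If $\nu\ge1$, then for every $C\ge1$ it has exactly one solution, and this solution tends to $z_+$.

This contains the main theorem of Martirosyan and Robert [5, Theorem 3.1]. Their statement excludes $\nu=\nu_a$ and $\nu=1$, and gives part 3 only for large $C$.

In the 2018 arXiv version of [5], the second coefficient $2/9$ in $\nu_a$ is misprinted as $2/3$. Their proof identifies $\nu_a$ as $1/g(z_*)$, and their numerical value $\nu_2\approx0.937$ agrees with the formula above.

### Previous work

Gibbens, Hunt and Kelly [3] observed the multiple solutions numerically. For $a=2$, Brightwell and Luczak [2] proved uniqueness when the arrival rate is very small or very large. Olesker-Taylor [6] showed that $\nu_2=(5\sqrt{10}-13)/3$ and $1$ are the thresholds for slow mixing of a related finite network.

The only proof of the full theorem that I know is the one in [5]. It rewrites (1) as a series with $C+1$ terms, and then uses:

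- a divergence estimate for the series near $z=0$;
- uniform convergence of the series to a rational function where $\nu h$ stays above $1$;
- for uniqueness, uniform convergence of the differentiated series, a quartic polynomial inequality, and Rolle's theorem along a subsequence.

The authors remark that, for $\nu<1$, they could not prove that they had found all the solutions.

### What is new

Section 2 is the entire proof of Theorem 1, and it uses none of those steps. It rewrites (1) as $\nu g=u$, where $u$ is increasing and $1-1/(Cz)<u(z)<1$. The positivity of one variance gives both the monotonicity and the lower bound.

The ingredients are classical. Up to normalisation and a change of variable, $u$ is the utilisation function that Kelly [4] used to prove uniqueness of the Erlang fixed point under fixed routing. The two-sided bound is a form of the bounds of Berezner, Krzesinski and Taylor [1]. Both properties are proved below. The contribution is to show that they give all of Theorem 1 at once.

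The other two sections are supplements and are not needed for Theorem 1. Section 3 shows that for large $C$ there are no other solutions, which answers the question left in [5]. Section 4 strengthens the two stability theorems of [5].

## 2. Proof of Theorem 1

**Lemma 2.** For each $C\ge1$ there is a continuous increasing bijection $u:[0,1]\to[0,1]$ such that, for $0<z<1$,

$$
B(\rho)-z\ \text{ has the sign of }\ \frac{\rho(1-z)}{C}-u(z)\quad\text{for all }\rho>0, \tag{2}
$$

$$
0<1-u(z)<\frac1{Cz}. \tag{3}
$$

*Proof.* Let $X$ have the law $p_k=\rho^k/(k!\,Z(\rho))$ on $\{0,\dots,C\}$. Its mean is $m=\rho Z'/Z=\rho(1-B)$. Logarithmic differentiation in $\rho$ gives $\rho p_k'=(k-m)p_k$. Hence

$$
\rho B'=(C-m)B>0,\qquad \rho m'=\operatorname{Var}X>0 .
$$

The law concentrates at $0$ as $\rho\to0$ and at $C$ as $\rho\to\infty$. So $B$ and $m/C$ both increase from $0$ to $1$, and the formula $u(B(\rho))=m(\rho)/C$ defines a continuous increasing bijection of $[0,1]$.

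Since $\rho=m/(1-B)$, we have $B^{-1}(z)=Cu(z)/(1-z)$, which gives (2). Differentiating $m=\rho(1-B)$ gives

$$
0<m'=1-B-(C-m)B .
$$

Thus $0<(C-m)B<1$, which is (3). ∎

*Proof of Theorem 1.* By (2), the solutions of (1) are the zeros of the continuous function

$$
F=\nu g-u,\qquad\text{with}\quad F(0)=\nu>0,\quad F(1)=-1 .
$$

Put $\varepsilon=C^{-1/2}$. By (3), $|u-1|\le\varepsilon$ on $[\varepsilon,1]$. So every zero $x\ge\varepsilon$ of $F$ satisfies $|\nu g(x)-1|\le\varepsilon$. Since $g$ has a continuous inverse on each side of $z_*$, zeros in $[\varepsilon,z_*]$ tend to $z_-$ and zeros in $[z_*,1]$ tend to $z_+$, whenever these roots are defined.

*Part 1.* We have $F(\varepsilon)\to\nu-1<0$. So for large $C$ there is a zero $x_1\in(0,\varepsilon)$. Then $x_1\to0$ and $\nu h(x_1)\to\nu<1$.

*Part 2.* In addition, $F(z_*)=\nu/\nu_a-u(z_*)>0$. So for large $C$ there are zeros $x_2\in(\varepsilon,z_*)$ and $x_3\in(z_*,1)$. They tend to $z_-$ and $z_+$, and $\nu h(z_\pm)=1/(1-z_\pm)>1$.

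*Part 3.* On $[0,z_*]$ we have $\nu g\ge1>u$, so $F>0$. On $[z_*,1]$, $g$ decreases and $u$ increases, so $F$ is strictly decreasing. Hence $F$ has exactly one zero. It lies in $(z_*,1)$ and so tends to $z_+$. ∎

## 3. There are no other solutions

**Theorem 3.** If $\nu_a\le\nu<1$, then (1) has at most three solutions for every $C\ge1$. If $\nu<\nu_a$, it has exactly one solution for all large $C$.

Together with Theorem 1, this settles the count for fixed $a,\nu$ and large $C$: there are exactly three solutions if $\nu_a\le\nu<1$, and exactly one otherwise.

*Proof.* We use the telescoping identity $(e^{-\rho}Z(\rho))'=-e^{-\rho}\rho^C/C!$, as [5, §2.2] does for a different model. With $\rho=\nu Ch(z)$, set

$$
H(z)=e^{-\rho}\Bigl(\frac{\rho^C}{C!\,z}-Z(\rho)\Bigr)=\frac{e^{-\rho}Z(\rho)}{z}\bigl(B(\rho)-z\bigr).
$$

By (2), $H$ has the sign of $F$. Writing $\rho'=d\rho/dz$, we find

$$
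H'(z)=\frac{e^{-\rho}\rho^C}{C!}\Bigl[\Bigl(\frac C\rho-1\Bigr)\frac{\rho'}{z}-\frac1{z^2}+\rho'\Bigr]
=\frac{e^{-\rho}\rho^C}{C!\,z^2}\bigl(CW(z)-1\bigr), \tag{4}
$$

where

$$
W(z)=\bigl(1-\nu g(z)\bigr)\,\frac{zh'(z)}{h(z)} .
$$

The function $W$ is rational, non-constant and independent of $C$. In particular, $H'$ has finitely many zeros.

*The case $\nu_a\le\nu<1$.* As in Part 3 above, $F$ is positive on $[z_-,z_*]$ and strictly decreasing on $[z_*,1]$. So there is exactly one solution in $[z_-,1)$.

On $(0,z_-)$, both factors of $W$ are positive and log-concave:

- The cubic $1-\nu g$ has the real roots $z_\pm$, counted with multiplicity, so all its roots are real. It is positive on $(0,z_-)$, so there it is a product of three positive affine functions.
- The function $zh'/h$ is positive because $z_-<1/2$. If $\alpha<0$ and $\beta>1$ are the roots of $h$, it equals $2+\alpha/(z-\alpha)+\beta/(z-\beta)$, which is concave on $(0,1)$.

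Hence $\{z\in(0,z_-):CW(z)>1\}$ is an interval, possibly empty. Also $W(0)=W(z_-)=0$. By (4), on $(0,z_-]$ the function $H$ either decreases throughout, or decreases, increases and decreases again, strictly on each piece. The last piece contains no zero, because $H(z_-)>0$. So there are at most two solutions in $(0,z_-)$.

*The case $\nu<\nu_a$.* Since $W'(0)=a(1-\nu)>0$, there is $\delta\in(0,1)$, independent of $C$, such that $W$ increases on $[0,\delta]$. By (3), for large $C$,

$$
F\le\frac{\nu}{\nu_a}-1+\frac1{C\delta}<0\quad\text{on }[\delta,1].
$$

By (4), on $(0,\delta]$ the function $H$ strictly decreases from $+\infty$ and then possibly increases. Since $H(\delta)<0$, it has exactly one zero. ∎

## 4. The two stability theorems

We keep the weighted $\ell^2$ norm of [5] and its splitting of the dynamics into a linear part and a perturbation. The simplification is to linearise first and then compute the resulting rank-one term exactly.

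Let $\pi$ be a positive probability on a countable set. Let $\mathcal H$ be the Hilbert space of signed measures with inner product $\langle v,w\rangle=\sum_x v(x)w(x)/\pi(x)$. By Cauchy–Schwarz, $\sum_x|v(x)|\le\|v\|$.

In both models, a probability measure $\Lambda(t)$ evolves by

$$
\dot\Lambda=\Lambda Q+\varphi(\Lambda(A))\,\Lambda D. \tag{5}
$$

Here $A$ is a set of states, $Q$ and $D$ are Markov generators acting boundedly on $\mathcal H$ and on $\ell^1$, and $\pi Q=0$. The function $\varphi$ is continuously differentiable near $s=\pi(A)$, with $\varphi(s)=0$.

Call $\pi$ *exponentially stable* if there are $c,\delta>0$ such that $\|\Lambda(0)-\pi\|\le\delta$ implies

$$
\frac{d}{dt}\|\Lambda(t)-\pi\|^2\le-c\,\|\Lambda(t)-\pi\|^2\quad\text{for all }t\ge0 .
$$

In that case $\|\Lambda(t)-\pi\|^2\le e^{-ct}\|\Lambda(0)-\pi\|^2$. The next lemma is Lyapunov's usual linearisation argument.

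**Lemma 4.** Suppose that, for some $c>0$ and all $v\in\mathcal H$ of total mass zero,

$$
\langle v,vQ\rangle+\varphi'(s)\,v(A)\,\langle v,\pi D\rangle\le-c\|v\|^2. \tag{6}
$$

Then $\pi$ is exponentially stable.

*Proof.* Near $\pi$, the right side of (5) is Lipschitz in both $\mathcal H$ and $\ell^1$. So there is a local solution in $\mathcal H$, and it is the unique solution in $\ell^1$. The difference $v=\Lambda-\pi$ has mass zero and satisfies

$$
\dot v=vQ+\varphi'(s)\,v(A)\,\pi D+o(\|v\|).
$$

By (6), $\frac d{dt}\|v\|^2\le-2c\|v\|^2+o(\|v\|^2)\le-c\|v\|^2$ on some ball $\|v\|\le2\delta$. A solution with $\|v(0)\|\le\delta$ therefore keeps $\|v(t)\|\le\delta$ and exists for all time. ∎

### 4.1 Routing with increased sojourn time

The states are the pairs $(x,y)$ of non-negative integers with $x+y\le C$, and $A=\{x+y=C\}$. The coordinates decrease by one at rates $\mu_1x$ and $\mu_2y$. Outside $A$, they increase by one at rates $\lambda$ and $\lambda\Lambda(A)/(1-\Lambda(A))$.

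With $\rho_i=\lambda/\mu_i$, consider an equilibrium

$$
\pi(x,y)\propto\frac{\rho_1^x\,\sigma^y}{x!\,y!},\qquad \sigma=\frac{\rho_2R}{1-R},\qquad R=\pi(A)\in(0,1).
$$

Let $Q$ be the generator with $\Lambda(A)$ frozen at $R$. Its spectral gap $\kappa$ is the largest constant such that $\langle v,vQ\rangle\le-\kappa\|v\|^2$ for all $v$ of mass zero.

**Theorem 5.** The equilibrium $\pi$ is exponentially stable if

$$
\kappa>\frac{\lambda}{1-R}\sqrt{\frac{1-R+CR}{\rho_2}} .
$$

Theorem 2.10 of [5] has $C$ in place of $1-R+CR$. It follows, since $1-R+CR\le C$.

*Proof.* In (5), $D$ increases $y$ at rate one outside $A$, and $\varphi'(R)=\lambda/(1-R)^2$. We have $\pi D=\pi\psi$, where $\psi=y/\sigma-\mathbf 1_{A^c}$. Also $D\psi=\mathbf 1_{A^c}/\sigma+\mathbf 1_{\{x+y=C-1\}}$. Since $\pi(x+y=n)\propto(\rho_1+\sigma)^n/n!$,

$$
\|\pi D\|^2=\sum(\pi D)\,\psi=\sum\pi\,(D\psi)=\frac{1-R}{\sigma}+\frac{CR}{\rho_1+\sigma}\le\frac{1-R+CR}{\sigma}.
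$$

If $v$ has mass zero, then $|v(A)|=\bigl|\sum v\,(\mathbf 1_A-R)\bigr|\le\sqrt{R(1-R)}\,\|v\|$. So the second term of (6) is at most

$$
\frac{\lambda}{(1-R)^2}\sqrt{R(1-R)}\,\sqrt{\frac{1-R+CR}{\sigma}}\;\|v\|^2
=\frac{\lambda}{1-R}\sqrt{\frac{1-R+CR}{\rho_2}}\;\|v\|^2 .
$$

The first term is at most $-\kappa\|v\|^2$, so Lemma 4 applies. ∎

### 4.2 The non-linear $M/M/1$ queue

Now let $h:[0,1]\to[1,\infty)$ be any continuously differentiable function. The chain on $\{0,1,2,\dots\}$ steps up at rate $1$. Away from $0$, it steps down at rate $\nu h(\Lambda(\{0\}))$.

Let $S\in(0,1)$ satisfy $\nu(1-S)h(S)=1$, and put $r=1-S$. Then $\pi(n)=Sr^n$ is an equilibrium.

**Theorem 6.** If $(1-S)h'(S)<h(S)$, or equivalently $\nu r^2h'(S)<1$, then $\pi$ is exponentially stable.

Theorem 3.4 of [5] assumes $\nu S|h'(S)|<(r^{-1/2}-1)^2$. That assumption gives $\nu r^2|h'(S)|<r(1-\sqrt r)/(1+\sqrt r)<1$, so it implies ours.

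*Proof.* In (5), take $A=\{0\}$. The generator $Q$ has up-rate $1$ and down-rate $1/r$, the generator $D$ steps down at rate one, and $\varphi'(S)=\nu h'(S)$. Both generators are bounded on $\mathcal H$ because $\pi$ is geometric.

Let $v\in\mathcal H$ have mass zero. Since $\pi D=\pi\,(\mathbf 1_{\{0\}}-S)$, we have $\langle v,\pi D\rangle=v(0)$.

Put $j(n)=v(n+1)/r-v(n)$ for $n\ge0$, and $j(-1)=0$. Then

$$
(vQ)(n)=j(n)-j(n-1),\qquad \frac{v(n+1)}{\pi(n+1)}-\frac{v(n)}{\pi(n)}=\frac{j(n)}{\pi(n)} .
$$

Summation by parts gives $\langle v,vQ\rangle=-\|j\|^2$. Moreover $\sum_n j(n)=-v(0)/r$, so $|v(0)|\le r\|j\|$. The left side of (6) is therefore

$$
-\|j\|^2+\nu h'(S)\,v(0)^2\le-\bigl(1-\nu r^2\max\{h'(S),0\}\bigr)\|j\|^2 .
$$

Finally, $v(n+1)=r\,(v(n)+j(n))$ gives $\|v\|^2=v(0)^2/S+r\|v+j\|^2$. By the triangle inequality,

$$
(1-\sqrt r)\,\|v\|\le\bigl(r/\sqrt S+\sqrt r\bigr)\|j\| .
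$$

So (6) holds for some $c>0$. ∎

For $h(z)=1+az(1-z)$, the hypothesis of Theorem 6 reads $g'(S)<0$. Hence the equilibrium $S=z_+$ of this limiting queue is exponentially stable for every $\nu>\nu_a$. For $a=2$, the range obtained in [5] was $1.2068<\nu<1.5978$.

## References

1. S. A. Berezner, A. E. Krzesinski and P. G. Taylor, *On the inverse of Erlang's function*, J. Appl. Probab. 35 (1998), 246–252.
2. G. Brightwell and M. J. Luczak, *A fixed-point approximation for a routing model in equilibrium*, arXiv:1306.5002.
3. R. J. Gibbens, P. J. Hunt and F. P. Kelly, *Bistability in communication networks*, in Disorder in Physical Systems, Oxford University Press, 1990.
4. F. P. Kelly, *Blocking probabilities in large circuit-switched networks*, Adv. Appl. Probab. 18 (1986), 473–505.
5. D. Martirosyan and Ph. Robert, *The equilibrium states of large networks of Erlang queues*, arXiv:1811.04763 (2018); Adv. Appl. Probab. 52 (2020). Numbering refers to the 2018 arXiv version.
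6. S. Olesker-Taylor, *Metastability in loss networks with dynamic alternative routing*, arXiv:2008.08691.
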